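\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\st}{st}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{twr}{Theorem}
\newtheorem{lem}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[twr]{Remark}

\begin{document}

\title[Extremal Gr\"unbaum distance]{Extremal Gr\"unbaum distance without smoothness or strict convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if two convex bodies $K, L \subset \R^n$ are at Gr\"unbaum distance $n$, then some position of maximal volume of $K$ in $L$ factors through a simplex. We deduce that $K$ itself is a simplex whenever $L$ has only blunt corners or only short boundary segments. This establishes the conjecture of Jim\'enez and Nasz\'odi in every dimension for an open and dense set of bodies $L$.
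\end{abstract}

\maketitle

\section{Introduction}

Let $n \geq 2$. By a \emph{convex body} we mean a compact convex subset of $\R^n$ that has an interior point. The \emph{Gr\"unbaum distance} of convex bodies $K$ and $L$ is
$$d_G(K,L) = \inf \{ |r| \ : \ K' \subset L' \subset rK' \},$$
where $K'$ and $L'$ run over the images of $K$ and $L$ under invertible affine maps. Allowing only $r>0$ gives the \emph{Banach--Mazur distance} $d(K,L)$. The two distances agree if one of the bodies is centrally symmetric. We refer to \cite{ls} for a recent survey.

Few extremal problems for these distances have exact answers. For instance, the theorems of John \cite{john} and Gluskin \cite{gluskin} determine the largest distance between symmetric bodies only up to a constant factor. A notable exception is the inequality
\begin{equation}\label{glmpineq}
d_G(K,L) \leq n,
\end{equation}
conjectured by Gr\"unbaum \cite{grunbaum} and proved by Gordon, Litvak, Meyer and Pajor \cite{glmp}. A simplex and any symmetric body give equality. Jim\'enez and Nasz\'odi \cite{jn} conjectured that equality is impossible unless one of the bodies is a simplex.

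For the Euclidean ball this goes back to Leichtweiss \cite{leichtweiss} and Palmon \cite{palmon}. Jim\'enez and Nasz\'odi proved their conjecture when one of the bodies is smooth or strictly convex. Kobos obtained a stability estimate in the smooth case \cite{kobosstab} and settled the planar case with one body symmetric \cite{kobos}. Grundbacher and Kobos \cite{gk} found first order conditions for optimal positions, and they record the conjecture as open. We know of no published result that covers a symmetric polytope of dimension $n \geq 3$. Approximation by smooth bodies does not reach polytopes, because it can only show that $K$ is close to a simplex.

Our aim is to remove the assumptions of smoothness and strict convexity, in exchange for a bound on how badly they fail. Call an affine function $f$ \emph{normalized} if $f(L)=[0,1]$. We use three affine invariants of $L$:
\begin{itemize}
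\item $\kappa(L)$ is the largest value of $\max_L |f-f'|$ over normalized functions $f, f'$ with a common zero in $L$;
\item $\sigma(L)$ is the largest length of a segment contained in $\partial L$, measured in the norm with unit ball $L-L$;
\item $s(L)$ is the asymmetry constant, that is, the least $s>0$ such that $L-y \subset -s(L-y)$ for some $y \in L$.
\end{itemize}
Thus $\kappa(L)$ measures the sharpest corner of $L$, and $\kappa(L), \sigma(L) \in [0,1]$. The theorem of Jim\'enez and Nasz\'odi concerns the cases $\kappa(L)=0$ and $\sigma(L)=0$. We prove the following.

\begin{twr}\label{main}
Let $K, L \subset \R^n$ be convex bodies and suppose that
\begin{equation}\label{hyp}
\kappa(L) \leq \frac{1}{38} \qquad \text{or} \qquad \sigma(L) \leq \frac{1}{36(1+s(L))}.
\end{equation}
If $d_G(K,L)=n$, then $K$ is a simplex.
\end{twr}

Nothing is assumed about $K$, and the constants do not depend on the dimension. If $L$ is the unit ball of a norm, the second condition says that the unit sphere contains no segment longer than $\frac{1}{36}$, and the conclusion applies to every $K$ with $d(K,L)=n$.

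\begin{cor}\label{open}
The implication ``$d_G(K,L)=n \Rightarrow K$ is a simplex'' holds
\begin{enumerate}
\item for an open and dense set of convex bodies $L \subset \R^n$, and for an open and dense set of symmetric ones, in particular for a dense set of polytopes in either class;
\item for all $L$ within Banach--Mazur distance $1+c$ of the Euclidean ball, where $c>0$ is an absolute constant.
\end{enumerate}
\end{cor}

The main ingredient is a sharpening of \eqref{glmpineq} that holds for all pairs of bodies. We say that an affine map $A$ with $A(K) \subset L$ \emph{factors through a simplex} if
\begin{equation}\label{factor}
A(x) = \sum_{k=1}^{m} g_k(x)\, x_k \qquad (x \in \R^n),
\end{equation}
where $x_k \in L$ and the $g_k$ are affine functions that are non-negative on $K$ and sum to $1$. In other words, $A$ is a composition of affine maps $K \to \Delta \to L$, where $\Delta$ is a simplex of arbitrary dimension. Let $V(K,L)$ be the largest volume of an affine image $A(K) \subset L$. Let $V_\Delta(K,L)$ be the largest such volume among the maps $A$ that factor through a simplex.

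\begin{twr}\label{volume}
Let $K, L \subset \R^n$ be convex bodies and let $\varepsilon = n - d_G(K,L)$. Then
$$V_\Delta(K,L) \leq V(K,L) \leq \left( \frac{en^3}{\varepsilon} \right)^{\varepsilon} V_\Delta(K,L),$$
where the factor is understood to be $1$ for $\varepsilon=0$. In particular, if $d_G(K,L)=n$, then the maximal volume is attained by a map that factors through a simplex.
\end{twr}

These results do not settle the conjecture in full. Bodies with both sharp corners and long boundary segments are not covered, and Remark \ref{example} shows that for them it is not enough to perturb a given position of maximal volume.

Section \ref{johnpos} recalls John's position and rewrites it in terms of affine functions. The proofs are in Section \ref{proofs}, and Section \ref{concluding} discusses what remains open.

\section{John's position of convex bodies}\label{johnpos}

A body $K \subset L$ is in a \emph{position of maximal volume} in $L$ if its volume equals $V(K,L)$. If $0 \in \inte K$, then $K \subset L$ is in \emph{John's position} when there are finitely many points $u_i \in K$, vectors $v_i$ and weights $a_i>0$ such that
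\begin{itemize}
\item $\langle x, v_i \rangle \leq 1 = \langle u_i, v_i \rangle$ for all $x \in L$ and all $i$,
\item $\sum_i a_i u_i = \sum_i a_i v_i = 0$,
\item $\sum_i a_i \langle x, v_i \rangle u_i = x$ for all $x \in \R^n$.
\end{itemize}
Taking traces gives $\sum_i a_i = n$. By the last two conditions, the points $u_i$ affinely span $\R^n$.

\begin{twr}[Gordon, Litvak, Meyer, Pajor {\cite[Theorem 3.8]{glmp}}]\label{decomposition}
If $K$ is in a position of maximal volume in $L$, then $K-z \subset L-z$ is in John's position for some $z \in \inte K$.
\end{twr}

In John's position we put $f_i(x) = a_i(1-\langle x, v_i \rangle)$. These are non-constant affine functions with $f_i \geq 0$ on $L$ and $f_i(u_i)=0$. They satisfy
\begin{equation}\label{johnf}
\sum_i f_i(x) = n, \qquad \sum_i f_i(x)\, u_i = -x.
\end{equation}
This shows that $-\frac1n L \subset K$, which is how \eqref{glmpineq} is proved in \cite{glmp}. It also shows that every affine function $\varphi$ satisfies
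\begin{equation}\label{reproduce}
\sum_i \varphi(u_i) f_i(x) = (n+1)\varphi(0) - \varphi(x) \qquad (x \in \R^n).
\end{equation}

\section{Proofs of Theorems \ref{main} and \ref{volume}}\label{proofs}

Let $\cA$ be the set of linear parts of the affine maps that send $K$ into $L$. Let $\cN \subset \cA$ be the set of linear parts of those that factor through a simplex. The set $\cA$ is compact and convex, and it contains invertible operators.

\begin{lem}\label{compact}
The set $\cN$ is compact and convex, $0 \in \cN$, and $\cA \subset n^2 \cN$.
\end{lem}

\begin{proof}
Convexity follows by concatenating representations \eqref{factor}, and constant maps give $0 \in \cN$. The affine maps $x \mapsto g_k(x)(x_k,1) \in \R^{n+1}$ lie in a space of dimension $(n+1)^2$. Carath\'eodory's theorem for cones, applied to their sum, lets us take $m \leq (n+1)^2$ in \eqref{factor}. Since $0 \leq g_k \leq 1$ on $K$, compactness follows.

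The body $K$ is in a position of maximal volume in itself. By Theorem \ref{decomposition} and \eqref{johnf}, after a translation of $K$ the map $R(x)=-x/n$ sends $K$ into $K$ and factors through a simplex. If $A(K) \subset L$, then $A \circ R \circ R$ also factors through a simplex, and its linear part is $n^{-2}$ times that of $A$.
\end{proof}

The next lemma is a non-symmetric form of the trace duality between the operator norm and the nuclear norm. The idea of combining trace duality with maximization of the determinant is due to Lewis \cite{lewis}.

\begin{lem}\label{duality}
If $T \in \cA$ is invertible, then $d_G(K,L) \leq \max_{N \in \cN} \tr (T^{-1}N)$.
\end{lem}

\begin{proof}
Denote the maximum by $r \geq 0$ and put $C=-T^{-1}(L)$. We claim that $C \subset rK+c$ for some $c \in \R^n$. In terms of support functions, we need
$$\langle c, w \rangle \geq h_C(w) - r h_K(w) \quad \text{for all } w \in \R^n.$$
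Suppose that this system has no solution. The inequalities for the coordinate directions and their opposites confine $c$ to a compact set, so some finite subsystem has no solution. By Farkas' lemma and homogeneity, there are vectors $w_1, \ldots, w_m$ with
$$\sum_k w_k = 0, \qquad \sum_k h_C(w_k) > r \sum_k h_K(w_k).$$
They are not all zero and $K$ has an interior point, so $\sum_k h_K(w_k)>0$. We rescale them to make this sum equal to $1$.

The functions $g_k(x) = h_K(w_k) - \langle x, w_k \rangle$ are now non-negative on $K$ and sum to $1$. Choose $x_k \in L$ with $\langle -T^{-1}x_k, w_k \rangle = h_C(w_k)$, and let $N \in \cN$ be the linear part of the resulting map \eqref{factor}. Then $\tr(T^{-1}N) = \sum_k h_C(w_k) > r$. This contradiction proves the claim.

For some vector $b$ we thus have $T(K)+b \subset L \subset -rT(K) - Tc$. Put $p=(rb-Tc)/(1+r)$, $K'=T(K)+b-p$ and $L'=L-p$. Then $K' \subset L' \subset -rK'$.
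\end{proof}

The assumption \eqref{hyp} enters only through the following lemma. For a segment $[a,b] \subset \partial L$, possibly with $a=b$, let the \emph{star} $\st(a,b)$ be the set of all points of $L$ lying on some supporting hyperplane of $L$ through $a$ or through $b$.

\begin{lem}\label{star}
Suppose that $L$ satisfies \eqref{hyp} and that $[a,b] \subset \partial L$. There is a point $y \in L$ with the following property. If an affine function $f$ is non-negative on $L$ and has a zero in $\st(a,b)$, then
\begin{equation}\label{round}
f(x) \leq \frac{f(y)}{12} \quad \text{for all } x \in \st(a,b).
\end{equation}
\end{lem}

\begin{proof}
It is enough to consider normalized functions $f$. Let $x, x' \in \st(a,b)$ and $f(x')=0$.

Assume that $\kappa=\kappa(L) \leq \frac{1}{38}$. Fix a normalized $f_0$ vanishing on $[a,b]$, and a point $y \in L$ with $f_0(y)=1$. There are normalized functions $f_1, f_2$, each vanishing at $a$ or at $b$, with $f_1(x')=f_2(x)=0$. Any two consecutive terms of the sequence $f, f_1, f_0, f_2$ have a common zero in $L$. Hence $f(x) \leq 3\kappa$ and $f(y) \geq 1-2\kappa \geq 36\kappa$.

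Assume now the second condition in \eqref{hyp}. The points $x'$ and $x$ are joined by at most three segments contained in $\partial L$, so $f(x) \leq 3\sigma(L)$. Take $y$ from the definition of $s(L)$. Then $1-f(y) \leq s(L) f(y)$, and therefore $f(y) \geq 1/(1+s(L)) \geq 36 \sigma(L)$.
\end{proof}

Let us explain the plan. The arguments in \cite{jn} and \cite{kobos} start from a position of maximal volume and examine the contact points of $L$ and $-nK$. We instead maximize the determinant on a whole family of convex sets that interpolate between $\cN$ and $\cA$. By Lemma \ref{duality}, the maximum can grow along this family only at a rate controlled by $n-d_G(K,L)$. In the extremal case this gives a second decomposition of the identity, complementary to John's. If the two decompositions do not force $K$ to be a simplex, then we find a larger affine image of $K$ inside $L$. That image has reversed orientation, so it is not a small perturbation of $K$.

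\begin{proof}[Proof of Theorem \ref{volume}]
For $0 \leq t \leq 1$ let
$$\cA_t = (1-t)\cN + t\cA, \qquad D(t) = \log \max_{T \in \cA_t} |\det T|.$$
The sets $\cA_t$ are compact and convex, and $\cN \subset \cA_t \subset \cA$. By Lemma \ref{compact}, the function $D$ is finite and continuous on $[0,1]$. We have to bound
$$D(1)-D(0) = \log \frac{V(K,L)}{V_\Delta(K,L)}.$$

Fix $0<t<1$ and a maximizer $T=(1-t)N+tA$, with $N \in \cN$ and $A \in \cA$. Differentiating $\log|\det|$ along the segments of $\cA_t$ that start at $T$, we get
\begin{equation}\label{firstorder}
\tr(T^{-1}X) \leq n \quad \text{for all } X \in \cA_t.
\end{equation}
Put $\alpha = \tr(T^{-1}A)$ and $\beta = \tr(T^{-1}N)$, so that $(1-t)\beta + t\alpha = n$. Taking $X=(1-t)N'+tA$ in \eqref{firstorder} shows that
$$\beta = \max_{N' \in \cN} \tr(T^{-1}N').$$
Since $T \in \cA$, Lemma \ref{duality} gives $\beta \geq n-\varepsilon > 0$. Moreover, $\beta \leq n$ by \eqref{firstorder}, and $\alpha \leq n^2\beta \leq n^3$ by Lemma \ref{compact}. Consequently
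$$\alpha - \beta = \frac{n-\beta}{t} \leq \omega(t), \qquad \text{where } \omega(t) = \min \left\{ n^3, \frac{\varepsilon}{t} \right\}.$$

For small $h>0$ the operator $T-h(A-N)$ belongs to $\cA_{t-h}$. Hence
$$D(t-h) \geq \log |\det (T-h(A-N))| = D(t) - h(\alpha-\beta) + O(h^2).$$
The continuous function $D(t) - \int_0^t \omega$ therefore has a non-positive upper left Dini derivative at every point of $(0,1)$, and so it is non-increasing. It follows that $D(1)-D(0) \leq \int_0^1 \omega$. This integral equals $0$ if $\varepsilon=0$, and $\varepsilon + \varepsilon \log (n^3/\varepsilon)$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{volume}, we may replace $K$ by an affine image so that $K$ is in a position of maximal volume in $L$ and the inclusion factors through a simplex. This means that
\begin{equation}\label{identity}
x = \sum_{k=1}^m g_k(x)\, x_k, \qquad \sum_{k=1}^m g_k(x) = 1 \qquad (x \in \R^n),
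\end{equation}
with $x_k \in L$ and $g_k \geq 0$ on $K$. We discard the terms with $g_k \equiv 0$. Two terms with proportional functions can be merged into one, whose point is a convex combination of the two original points. So we may assume that the $g_k$ are pairwise linearly independent. A common translation of $K$ and $L$ preserves all of this. By Theorem \ref{decomposition} we may therefore also assume that $K \subset L$ is in John's position, with $u_i$ and $f_i$ as in Section \ref{johnpos}.

\medskip
\noindent\textbf{Step 1}: the two decompositions are complementary. Taking the trace of the linear part of \eqref{identity} gives $\sum_k (g_k(x_k)-g_k(0))=n$, that is, $\sum_k g_k(x_k)=n+1$. We apply \eqref{reproduce} with $\varphi=g_k$ and $x=x_k$, and sum over $k$:
$$\sum_{k} \sum_i g_k(u_i) f_i(x_k) = (n+1) - \sum_k g_k(x_k) = 0.$$
All terms on the left are non-negative, so
\begin{equation}\label{complementary}
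g_k(u_i) f_i(x_k) = 0 \quad \text{for all } i, k.
\end{equation}
Define $\psi_k = \sum_i g_k(u_i) f_i$. This affine function is non-negative on $L$, and $\psi_k(x_k)=0$ by \eqref{complementary}. By \eqref{reproduce}, the sum $\psi_k+g_k$ is constant.

We shall prove that for each $i$ exactly one of the numbers $g_1(u_i), \ldots, g_m(u_i)$ is positive. Suppose, for a contradiction, that $g_k(u_{i_0})>0$ and $g_l(u_{i_0})>0$ for some $i_0$ and $k \neq l$. By \eqref{complementary}, the function $f_{i_0}$ vanishes at $x_k$ and $x_l$, so $[x_k,x_l] \subset \partial L$. Let $y \in L$ be the point given by Lemma \ref{star} for this segment, and put
$$I = \{ i : g_k(u_i)+g_l(u_i)>0 \}, \qquad J = \{ j : g_j(u_i)>0 \text{ for some } i \in I \}.$$
For $i \in I$, the function $f_i$ vanishes at one of $x_k, x_l$, at $u_i$, and at every $x_j$ with $g_j(u_i)>0$. Hence all the points $u_i$ ($i \in I$) and $x_j$ ($j \in J$) lie in $\st(x_k,x_l)$. In particular, \eqref{round} applies to each $\psi_j$ with $j \in J$.

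\medskip
\noindent\textbf{Step 2}: a lower bound at the point $y$. Since $g_k$ and $g_l$ are linearly independent, they have a linear combination $\varphi \not\equiv 0$ with $\varphi(0)=0$. It vanishes at $u_i$ for $i \notin I$. It cannot vanish at all the $u_i$, because these points affinely span $\R^n$. Among the points $u_i$ with $i \in I$, let $u$ be one at which $|\varphi|$ is largest. By \eqref{reproduce},
$$0<|\varphi(u)| = \Big| \sum_{i \in I} \varphi(u_i) f_i(u) \Big| \leq |\varphi(u)| \sum_{i \in I} f_i(u),$$
so $\sum_{i \in I} f_i(u) \geq 1$. For $i \in I$ we have $\sum_{j \in J} g_j(u_i)=1$. Together with \eqref{round} this gives
\begin{equation}\label{large}
\sum_{j \in J} \psi_j(y) \geq 12 \sum_{j \in J} \psi_j(u) \geq 12 \sum_{i \in I} f_i(u) \geq 12.
\end{equation}

\medskip
\noindent\textbf{Step 3}: a larger affine image of $K$. By \eqref{large} there is $\tau \in (0,1)$ with $\tau \sum_{j \in J} \psi_j(y)=3$. In \eqref{identity} we replace each $x_j$, $j \in J$, by the point $(1-\tau)x_j+\tau y \in L$. We obtain the affine map
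$$A(x) = x + \tau \sum_{j \in J} g_j(x)(y-x_j),$$
which still sends $K$ into $L$. By Sylvester's determinant identity, the determinant $\delta$ of its linear part equals the determinant of the $J \times J$ matrix with entries
$$\delta_{jj'} + \tau \big( g_j(y)-g_j(x_{j'}) \big) = \delta_{jj'} + E_{jj'} - p_j,$$
where $E_{jj'}=\tau \psi_j(x_{j'})$ and $p_j = \tau \psi_j(y)$. Here we used the fact that $g_j+\psi_j$ is constant. From \eqref{round} and the choice of $\tau$ we have
$$0 \leq E_{jj'} \leq \frac{p_j}{12}, \qquad \sum_{j \in J} p_j = 3.$$
Every column of $E$ thus has sum at most $\frac14$. By induction, $0 \leq (E^q)_{jj'} \leq 4^{-q}p_j/3$ for all $q \geq 1$. If $\mathbf{1}$ denotes the vector of ones, it follows that
$$0 \leq \tr E^q \leq 4^{-q}, \qquad 0 \leq \langle \mathbf{1}, E^q p \rangle \leq 3 \cdot 4^{-q}.$$
Expanding in power series and bounding the negative terms, we get
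$$\det(\mathrm{Id}+E) = \exp \Big( \sum_{q \geq 1} \frac{(-1)^{q+1}}{q} \tr E^q \Big) \geq \exp \Big( -\sum_{q \geq 1} \frac{16^{-q}}{2q} \Big) = \frac{\sqrt{15}}{4}$$
and
$$\langle \mathbf{1}, (\mathrm{Id}+E)^{-1}p \rangle \geq 3 - 3\sum_{q \text{ odd}} 4^{-q} = \frac{11}{5}.$$
The formula for the determinant of a rank one perturbation now yields
$$\delta = \det(\mathrm{Id}+E) \big( 1 - \langle \mathbf{1}, (\mathrm{Id}+E)^{-1}p \rangle \big) \leq -\frac{\sqrt{15}}{4} \cdot \frac{6}{5} < -1.$$
So $A(K) \subset L$ has larger volume than $K$, which is a contradiction.

\medskip
\noindent\textbf{Step 4}: conclusion. We have shown that for each $i$ one of the numbers $g_k(u_i)$ equals $1$ and the others vanish. Fix $k$. Since $g_k \not\equiv 0$ and the $u_i$ affinely span $\R^n$, we have $g_k(u_i)=1$ for some $i$. Then $u_i=x_k$ by \eqref{identity}. Thus $x_k \in K$ and $g_l(x_k)=\delta_{kl}$ for all $k,l$, so the points $x_1, \ldots, x_m$ are affinely independent. Finally, \eqref{identity} gives $K \subset \conv\{x_1, \ldots, x_m\} \subset K$, and $K$ is a simplex.
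\end{proof}

\begin{proof}[Proof of Corollary \ref{open}]
Let $L_j \to L$ in the Hausdorff metric. Pairs of functions that are normalized for $L_j$ and have a common zero in $L_j$ converge, along a subsequence, to such a pair for $L$. Hence $\kappa$ is upper semicontinuous, and the set $\{L : \kappa(L)<\frac{1}{38}\}$ is open. It contains all smooth bodies, which are dense both among all convex bodies and among the symmetric ones. This proves (1).

Let $B$ be the Euclidean unit ball. If $d(L,B) \leq 1+c$, we may assume that $B \subset L \subset (1+c)B+z$. Then $|z| \leq c$, so $L \subset RB$ with $R=1+2c$. A segment in $\partial L$ lies in a hyperplane at distance at least $1$ from the origin, so its Euclidean length is at most $2\sqrt{R^2-1}$. Therefore $\sigma(L) \leq \sqrt{R^2-1}$. Since also $s(L) \leq R$, condition \eqref{hyp} holds when $c$ is a sufficiently small absolute constant. This proves (2).
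\end{proof}

\begin{remark}\label{example}
Without a hypothesis such as \eqref{hyp}, a position of maximal volume can factor through a simplex although neither body is a simplex. Let $L=[-1,1]^3$, and let $S$ be the tetrahedron spanned by the vertices of $L$ whose coordinates have product $1$. For $\frac12 \leq \theta<1$, let $K \subset S$ be the truncated tetrahedron whose vertices have one coordinate $\pm 1$, two coordinates $\pm\theta$, and a positive product of coordinates. The inclusion $K \subset L$ factors through $S$.

Suppose that $T(K)+b \subset L$, where $T=(t_{ij})$. The points $(1,\pm\theta,\pm\theta)$ and $(-1,\pm\theta,\mp\theta)$ of $K$ give
$$t_{11}+\theta|t_{12}+t_{13}|+b_1 \leq 1, \qquad t_{11}+\theta|t_{12}-t_{13}|-b_1 \leq 1.$$
Hence $\theta \max\{|t_{12}|,|t_{13}|\} \leq 1-t_{11}$, and the other rows are similar. All entries of $H=T-\mathrm{Id}$ are thus at most $-2\tr H$ in absolute value. Expanding to first order, we conclude that $0<\det T \leq 1$ and $\tr T^{-1} \geq 3$ whenever $T$ lies in a small neighbourhood $U$ of the identity, which does not depend on $\theta$.

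For $\theta$ close to $1$, the body $K$ is in a position of maximal volume in $L$. Indeed, as $\theta \to 1$, any limit of maximizers maps $S$ into $L$ without decreasing its volume. By the equality case of Hadamard's inequality it maps $S$ onto $\pm S$, so it is a symmetry of $L$. Up to such a symmetry, the linear parts of the maximizers eventually lie in $U$, where the determinant is at most $1$.

Now let $T \in U$ and $T(K)+b \subset L \subset -rT(K)+b'$ with $r>0$. Then $-T^{-1}/r$ is the linear part of an affine map of $S$ into itself. In barycentric coordinates this map has a non-negative matrix, with trace $1-\tr(T^{-1})/r$. Hence $r \geq 3$. No small affine perturbation improves the chain $K \subset L \subset -3K$. The perturbation strategy of \cite{kobos} can therefore fail already in $\R^3$, even for symmetric $L$.
\end{remark}

\section{Concluding remarks}\label{concluding}

Since $d_G$ is symmetric in its arguments, our results restrict both members of a possible counterexample to the conjecture of Jim\'enez and Nasz\'odi. Each of the two bodies must violate both inequalities in \eqref{hyp}, and we must have
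\begin{equation}\label{both}
V(K,L)=V_\Delta(K,L) \quad \text{and} \quad V(L,K)=V_\Delta(L,K).
\end{equation}
We have not tried to optimize the constants in \eqref{hyp}, and we do not know whether the factor $1+s(L)$ can be removed. The proof of Theorem \ref{main} uses only the conclusion of Lemma \ref{star}, which concerns one star at a time. It therefore also applies to bodies that have blunt corners on some stars and short segments on all the others.

Maps that factor through a simplex correspond to separable tensors of the associated cones. Aubrun, Lami, Palazuelos and Pl\'avala \cite{alpp} confirmed a conjecture of Barker by showing that between any two non-simplicial proper cones there is a positive linear map that is not separable. By Theorem \ref{volume}, the inequality $d_G(K,L)<n$ follows as soon as some affine map of one body into the other has a larger determinant, in absolute value, than all separable ones. It would be interesting to describe the pairs that satisfy \eqref{both}, starting with $n=3$.

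\end{document}
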